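\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A short proof of Nash--Kuiper beyond Borisov]{A short proof of the Nash--Kuiper theorem beyond Borisov's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cao, Hirsch and Inauen: short immersions of an $n$-dimensional domain into $\R^{n+1}$ are uniform limits of $C^{1,\alpha}$ isometric immersions whenever $\alpha<(1+n^2-n)^{-1}$. Each stage of our iteration is a single explicit corrugation. The components of the metric deficit are kept at different sizes, and the leading error of a corrugation is placed in the largest ones. This removes the need for K\"all\'en's iteration and for integration by parts to arbitrarily high order. The iterates are holomorphic near the domain and are never mollified.
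\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric on the closure of a bounded domain $\Omega\subset\R^n$. An immersion $u:\bar\Omega\to\R^{n+1}$ is \emph{isometric} if it solves the $n_*=n(n+1)/2$ equations
\begin{equation}\label{e:iso}
Du^tDu=g,
\end{equation}
and \emph{short} if $Du^tDu\le g$. By the theorem of Nash and Kuiper \cite{Nash,Kuiper}, every short immersion is a uniform limit of $C^1$ solutions of \eqref{e:iso}. More regular solutions can be rigid. For instance, a positively curved sphere has only one $C^{1,\alpha}$ isometric immersion into $\R^3$, up to congruence, once $\alpha>2/3$; this result is Borisov's, see \cite{CDS}. The exponent at which flexibility ends is unknown. The purpose of this paper is to simplify the flexible side of the theory.

\subsection{Flexibility in H\"older spaces: known results}

Borisov \cite{Borisov1965} announced flexibility for $\alpha<(1+n^2+n)^{-1}$, and treated surfaces with analytic metric in \cite{Borisov2004}. A proof in every dimension was given by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}. For surfaces, De Lellis, Inauen and Sz\'ekelyhidi \cite{DIS} raised the bound from $1/7$ to $1/5$.

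Cao, Hirsch and Inauen \cite{CHI} then reached $(1+n^2-n)^{-1}$, which is $1/3$ for surfaces. Their proof rests on two inner iterations, whose lengths tend to infinity as $\alpha$ approaches this bound: a repeated integration by parts, and a Picard scheme in the spirit of K\"all\'en \cite{Kallen}. Inauen \cite{Inauen} refined the first, kept the second, and obtained $(2n-1)^{-1}$. Inauen and Lewicka \cite{IL} have since shown how to transfer stage constructions from the Monge--Amp\`ere system to \eqref{e:iso}; there the stage is an input.

\subsection{Statement of the result}

We prove the main theorem of \cite{CHI} without either inner iteration.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^n$ be a smooth bounded domain, let $g\in C^2(\bar\Omega,\Sym)$ be positive definite, and let $\underline u\in C^1(\bar\Omega,\R^{n+1})$ be a short immersion. Suppose that $\epsilon>0$ and
\[
0<\alpha<\frac1{1+n^2-n}.
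\]
Then some immersion $u\in C^{1,\alpha}(\bar\Omega,\R^{n+1})$ satisfies $Du^tDu=g$ and $\|u-\underline u\|_0<\epsilon$.
\end{theorem}

\begin{remark}
Only the proof is new. We do not recover the larger exponent of \cite{Inauen} for $n\ge3$. As in that paper, the simple connectivity assumed in \cite{CHI} is not needed.
\end{remark}

\begin{remark}
Beyond calculus and linear algebra, we use Cauchy's estimates, the extension of $C^k$ functions from a smooth bounded domain to $\R^n$, and the density of polynomials in $C^0(\bar\Omega)$ and $C^1(\bar\Omega)$. The $C^1$ Nash--Kuiper theorem is not assumed.
\end{remark}

\subsection{Main ideas}

Throughout, $m=n_*-n$, so that
\begin{equation}\label{e:numbers}
2m+1=1+n^2-n,\qquad 2m+1-n_*=\tfrac12(n-1)(n-2)\ge0.
\end{equation}

\subsubsection{The errors of one corrugation}

Nash writes the deficit $g-Du^tDu$ as a sum of primitive metrics $a^2\nu\otimes\nu$ and adds each by a rapid oscillation in the direction $\nu$. Suppose that its frequency is $K$ times that of $u$ and $a$. For a well-chosen corrugation, the only error of order $K^{-1}$ comes from the second fundamental form of $u$. This error oscillates. As discovered in \cite{CHI}, a tangential correction found by integrating by parts moves it into a prescribed complement of $\nu\odot\R^n$ in $\Sym$. Such a complement has dimension $m$. The other errors are of order $K^{-2}$, or cubic in the amplitude.

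\subsubsection{Our approach--one corrugation per stage}

In \cite{CHI} the $n_*$ components of the deficit have comparable sizes, and one stage reduces them all. The first $n$ corrugations must then have nearly equal frequencies, so their errors have to be cancelled to very high order.

We instead run through a sequence of directions $\nu_q$ of period $n_*$, with one fixed frequency ratio $K$. Before stage $q$ the deficit is close to
\[
\sum_{j=q}^{q+n_*-1}\delta_j\,\nu_j\otimes\nu_j,\qquad \delta_j=\delta_0K^{-2\beta j}.
\]
Stage $q$ lowers only the largest coefficient, from $\delta_q$ to $\delta_{q+n_*}$. Its leading error has size $\delta_{q-1}^{1/2}\delta_q^{1/2}K^{-1}=\delta_qK^{\beta-1}$. For generic directions it can be moved into the next $m$ components, where it is harmless if
\[
\delta_qK^{\beta-1}\ll\delta_{q+m},\qquad\text{that is,}\qquad \beta<\frac1{2m+1}.
\]
This is the exponent of Theorem \ref{t:main}. The error of size $\delta_qK^{-2}$ is harmless in every component if $\beta<1/n_*$. By \eqref{e:numbers} this condition is automatic, so that error need not be cancelled at all.

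Each corrugation loses derivatives. We deal with this by keeping the $q$-th map holomorphic in a neighbourhood of $\Omega$ whose width is about one wavelength. The next stage needs a neighbourhood $K$ times thinner, and on it Cauchy's estimates bound the derivatives. The induction therefore involves only the Hessian and the deficit, both in a supremum norm.

\subsubsection{Sources of the ingredients}

The form of the perturbation, the splitting of $\Sym$ and the integration by parts come from \cite{CHI}. Corrugations with the accuracy described above appear in Lewicka \cite{Lewicka} and Lewicka--Li \cite{LL}; identity \eqref{e:Q} is a compact variant of their computation. An expansion of the type \eqref{e:expansion} is also the starting point of \cite{IL}. Removing one component of the error per stage is an idea of Isett and Vicol \cite{IV}, who used it for active scalar equations. Iterating on shrinking complex domains, with holomorphic approximations of finitely smooth data, is a classical device of KAM theory; see Moser \cite{Moser}, and Jacobowitz \cite{Jacobowitz} for isometric embeddings in high codimension. What we add is the cyclic scheme above, and the observation that it reaches the exponent of \cite{CHI} with a fixed, explicit perturbation.

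\subsection{Structure of the paper}

Section \ref{s:prelim} chooses the directions and introduces the holomorphic setting. Section \ref{s:iteration} contains the corrugation (Proposition \ref{p:step}) and the inductive stage (Proposition \ref{p:stage}). In Section \ref{s:proof} we start the induction and pass to the limit.

\subsection{Notation}

$\Sym$ is the space of real symmetric $n\times n$ matrices, $\sym A=(A+A^t)/2$, and $\xi\odot\eta=\sym(\xi\otimes\eta)$. For $\xi\in\CC^{n+1}$, the matrix $(\xi\cdot\partial_i\partial_ju)_{ij}$ is written $\xi\cdot D^2u$. Products, transposes and linear maps are extended to complex arguments \emph{without conjugation}, whereas $|\cdot|$ is the usual Hermitian norm of a vector or tensor. The supremum norm on $\bar\Omega$ is $\|\cdot\|_0$. Constants $C$ may change from one occurrence to the next.

\section{Preliminaries}\label{s:prelim}

\subsection{A decomposition lemma}

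\begin{lemma}\label{l:directions}
There is a sequence $(\nu_q)_{q\ge0}$ in $\Sph^{n-1}$, of period $n_*$, such that the matrices $\nu_j\otimes\nu_j$, $0\le j<n_*$, form a basis of $\Sym$, and for every $q$
\[
\Sym=(\nu_q\odot\R^n)\oplus\V_q,\qquad
\V_q:=\operatorname{span}\{\nu_j\otimes\nu_j:\ q<j\le q+m\}.
\]
\end{lemma}

\begin{proof}
Read indices modulo $n_*$. We want the list $(\nu_j\otimes\nu_j)_{0\le j<n_*}$ and each of the $n_*$ lists
\[
\nu_q\odot e_1,\ \dots,\ \nu_q\odot e_n,\quad
\nu_{q+1}\otimes\nu_{q+1},\ \dots,\ \nu_{q+m}\otimes\nu_{q+m}
\]
to be a basis of $\Sym$. Each condition says that a determinant, which is a polynomial in $(\nu_0,\dots,\nu_{n_*-1})\in(\R^n)^{n_*}$, does not vanish.

None of these polynomials is identically zero. For the first, take the vectors $e_i+e_j$, $1\le i\le j\le n$. For the others, note that $q,\dots,q+m$ are distinct modulo $n_*$. We may thus take $\nu_q=e_1$ and let $\nu_{q+1},\dots,\nu_{q+m}$ be the vectors $e_i+e_j$, $2\le i\le j\le n$. Hence the product of the polynomials is nonzero at some point. The vectors so obtained are nonzero, and we normalize them.
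\end{proof}

Fix such a sequence. Let $L_j(S)$ be the coefficient of $\nu_j\otimes\nu_j$ when $S\in\Sym$ is expanded in this basis. Then $L_{j+n_*}=L_j$, and
\begin{equation}\label{e:vanish}
L_j=0\ \text{ on }\V_q\qquad\text{for }q+m<j\le q+n_*.
\end{equation}

\subsection{Holomorphic functions near the domain}

For $\lambda>0$ put
\[
\Omega_\lambda=\{z\in\CC^n:\operatorname{dist}(z,\Omega)<1/\lambda\},\qquad
|f|_\lambda=\sup_{\Omega_\lambda}|f|.
\]
Let $\Hol_\lambda$ be the class of bounded holomorphic functions on $\Omega_\lambda$, with scalar, vector or matrix values, that are real at real points. A ball of radius $1/(2\lambda)$ centred in $\Omega_{2\lambda}$ lies in $\Omega_\lambda$, so Cauchy's estimates give
\begin{equation}\label{e:cauchy}
|D^kf|_{2\lambda}\le C(n)\lambda^k|f|_\lambda\qquad\text{for }f\in\Hol_\lambda,\ k=0,1,2.
\end{equation}

\begin{lemma}\label{l:metric}
There are symmetric matrix fields $g_\lambda\in\Hol_\lambda$, $\lambda\ge1$, and a constant $C=C(g,\Omega)$ such that
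\begin{align}
|g_\lambda(z)-g(x)|&\le C\lambda^{-1}&&\text{if }x\in\bar\Omega,\ |z-x|<1/\lambda,\label{e:g1}\\
|g_\lambda-g_\mu|_\lambda&\le C\mu^{-2}&&\text{if }\lambda\ge\mu\ge1.\label{e:g2}
\end{align}
\end{lemma}

\begin{proof}
Extend $g$ to an element of $C_c^2(\R^n,\Sym)$ and define the entire function
\[
g_\lambda(z)=\int_{\R^n}G_\lambda(z-t)g(t)\,dt,\qquad
G_\lambda(z)=\pi^{-n/2}\lambda^ne^{-\lambda^2z\cdot z}.
\]
Convolution with $G_\lambda$ reproduces affine functions at real $z$, and hence at all $z$ by analytic continuation. If $x$ is real and $|z-x|<1/\lambda$, then
\[
\operatorname{Re}\big((z-t)\cdot(z-t)\big)\ge\tfrac12|x-t|^2-3\lambda^{-2}.
\]
Subtracting from $g$ its first-order Taylor polynomial at $x$, we obtain
\[
|g_\lambda(z)-g(x)-Dg(x)(z-x)|
\le C\lambda^n\int_{\R^n}e^{-\lambda^2|x-t|^2/2}|x-t|^2\,dt\le C\lambda^{-2}.
\]
This implies \eqref{e:g1}. Applying it to $\lambda$ and $\mu$, with the same $x$ and $z$, gives \eqref{e:g2}.
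\end{proof}

\section{Iteration Propositions}\label{s:iteration}

\subsection{One corrugation--A Step}

\begin{proposition}[Step]\label{p:step}
Let $\rho\ge1$ and $\nu\in\Sph^{n-1}$, and let $\V$ be a subspace with $\Sym=(\nu\odot\R^n)\oplus\V$. There are constants $r\in(0,1]$ and $C_0\ge1$, depending only on $n,\rho,\nu,\V$, with the following property. Let
\[
\delta,\mu>0,\qquad K\ge4,\qquad 1\le\kappa\le K,\qquad \kappa\delta^{1/2}\le r,
\]
and put $\lambda=K\mu$. Suppose that $u,a\in\Hol_\mu$, with values in $\CC^{n+1}$ and $\CC$ respectively, satisfy
\begin{gather}
\rho^{-1}\Id\le Du^tDu\le\rho\,\Id\quad\text{on }\Omega,\label{a:immersion}\\
|D^2u|_\mu\le\kappa\delta^{1/2}\mu,\qquad |a|_\mu\le2\delta^{1/2}.\label{a:bounds}
\end{gather}
Then there are $v,F,E\in\Hol_\lambda$ such that
\begin{equation}\label{e:step}
Dv^tDv=Du^tDu+a^2\nu\otimes\nu+F+E,
\end{equation}
where $F$ takes values in the complex span of $\V$, and
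\begin{gather}
|D^k(v-u)|_\lambda\le C_0\delta^{1/2}\lambda^{k-1}\quad\text{for }k=0,1,2,\label{e:increment}\\
|F|_\lambda\le C_0\delta\kappa K^{-1},\qquad
|E|_\lambda\le C_0\delta\big(K^{-2}+\delta^{1/2}\big).\label{e:errors}
\end{gather}
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $n,\rho,\nu,\V$. Note that $\delta\le1$ and $|D^2u|_\mu\le\delta^{1/2}\lambda$.

\smallskip
\emph{Step 1. The frame.}
The real $(n+1)\times n$ matrices $A$ with $\rho^{-1}\Id\le A^tA\le\rho\,\Id$ form a compact set. Choose $r\le1$ so that $\operatorname{Re}\det(A^tA)>0$ on the closed complex $r$-neighbourhood $\mathcal K$ of this set. If $x\in\Omega$ and $|z-x|<1/\mu$, then $|Du(z)-Du(x)|\le\kappa\delta^{1/2}\le r$. Thus $Du$ maps $\Omega_\mu$ into $\mathcal K$. Using the cross product of $n$ vectors in $\CC^{n+1}$ and the principal square root, set
\[
T=Du\,(Du^tDu)^{-1},\qquad
\zeta=\frac{\partial_1u\times\dots\times\partial_nu}{\sqrt{\det(Du^tDu)}}.
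\]
Then $Du^tT=\Id$ and $Du^t\zeta=0$, and $\zeta\cdot\zeta=1$ by the Cauchy--Binet formula. Both fields are obtained by composing $Du$ with fixed functions that are holomorphic near the compact set $\mathcal K$. Hence $T,\zeta\in\Hol_\mu$ and
\begin{equation}\label{e:frame}
|T|_\mu+|\zeta|_\mu\le C,\qquad |D\zeta|_\mu\le C|D^2u|_\mu\le C\delta^{1/2}\lambda.
\end{equation}

\smallskip
\emph{Step 2. The perturbation.}
Write each symmetric matrix as $S=\nu\odot X(S)+\Pi(S)$, with linear maps $X:\Sym\to\R^n$ and $\Pi:\Sym\to\V$. Put $\theta=\lambda z\cdot\nu$ and
\[
M_0=\frac{2\sqrt2}{\lambda}\,a\,\zeta\cdot D^2u,\qquad
M_1=\frac1\lambda\sym D\big(X(M_0)\big),\qquad
M_2=\frac1\lambda\sym D\big(X(M_1)\big).
\]
We define $v=u+\varphi\zeta+Tw$, where
\[
\varphi=\frac{\sqrt2}{\lambda}\,a\cos\theta,\qquad
w=\frac y2-\frac{\varphi\nabla\varphi}{4},\qquad
y=\frac{X(M_0)\sin\theta+X(M_1)\cos\theta}{\lambda}.
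\]

\smallskip
\emph{Step 3. The induced metric.}
Let $P=v-u$. Differentiating $Du^tP=w$ gives $Du^tDP=Dw-P\cdot D^2u$. Moreover $DP=\zeta\otimes\nabla\varphi+B$, where $B=\varphi D\zeta+D(Tw)$. Since $2\varphi\,\zeta\cdot D^2u=M_0\cos\theta$, it follows that
\begin{equation}\label{e:expansion}
\begin{split}
Dv^tDv-Du^tDu&=\nabla\varphi\otimes\nabla\varphi+2\sym Dw-M_0\cos\theta+R\\
&=\tfrac12Q(\varphi)+\big(\sym Dy-M_0\cos\theta\big)+R,
\end{split}
\end{equation}
with
\[
Q(f)=\nabla f\otimes\nabla f-fD^2f,\qquad
R=-2(Tw)\cdot D^2u+2\nabla\varphi\odot(B^t\zeta)+B^tB.
\]
The product rule shows that $Q(f_1f_2)=f_1^2Q(f_2)+f_2^2Q(f_1)$. Also $Q(\cos\theta)=\lambda^2\nu\otimes\nu$. Therefore
\begin{equation}\label{e:Q}
\tfrac12Q(\varphi)=a^2\nu\otimes\nu+\lambda^{-2}Q(a)\cos^2\theta.
\end{equation}
Next, we differentiate $y$ and use $\nu\odot X(M_k)=M_k-\Pi(M_k)$:
\[
\sym Dy=\big(M_0-\Pi(M_0)\big)\cos\theta+M_1\sin\theta
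-\big(M_1-\Pi(M_1)\big)\sin\theta+M_2\cos\theta.
\]
Inserting the last two identities into \eqref{e:expansion} yields \eqref{e:step} with
\[
F=\Pi(M_1)\sin\theta-\Pi(M_0)\cos\theta,\qquad
E=\lambda^{-2}Q(a)\cos^2\theta+M_2\cos\theta+R.
\]
In particular, $F$ takes values in the complex span of $\V$.

\smallskip
\emph{Step 4. Estimates.}
All the fields above are holomorphic on $\Omega_\mu$ and real at real points. By \eqref{a:bounds} and \eqref{e:frame}, $|M_0|_\mu\le C\delta\kappa K^{-1}$. As $M_k$ is $\lambda^{-k}$ times a fixed linear function of $D^kM_0$, \eqref{e:cauchy} gives
\begin{equation}\label{e:slow}
|M_k|_{2\mu}\le C\delta\kappa K^{-k-1},\qquad
|D^ka|_{2\mu}\le C\delta^{1/2}\mu^k\qquad\text{for }k=0,1,2.
\end{equation}
Since $K\ge4$, we have $\Omega_{\lambda/2}\subset\Omega_{2\mu}$. On $\Omega_{\lambda/2}$ we also have $|\operatorname{Im}\theta|\le2$, so $\sin\theta$ and $\cos\theta$ are bounded there by $e^2$. Using $\kappa\le K$, we find
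\[
|\varphi|_{\lambda/2}\le C\delta^{1/2}\lambda^{-1},\qquad
|\nabla\varphi|_{\lambda/2}\le C\delta^{1/2},\qquad
|Tw|_{\lambda/2}\le C\delta\lambda^{-1}.
\]
Thus $|P|_{\lambda/2}\le C\delta^{1/2}\lambda^{-1}$, and \eqref{e:increment} follows from \eqref{e:cauchy}. By \eqref{e:frame} and \eqref{e:cauchy} we get $|B|_\lambda\le C\delta$, and hence $|R|_\lambda\le C\delta^{3/2}$. Finally, \eqref{e:slow} gives
\[
|F|_\lambda\le C\delta\kappa K^{-1},\qquad
\lambda^{-2}|Q(a)|_\lambda+|M_2|_\lambda\le C\delta\big(K^{-2}+\kappa K^{-3}\big)\le C\delta K^{-2}.
\]
This proves \eqref{e:errors}.
\end{proof}

\subsection{Lowering one component of the deficit--A Stage}

Fix $0<\beta<1/(2m+1)$, and $\rho\ge2$ with $2\rho^{-1}\Id\le g\le\frac\rho2\Id$ on $\bar\Omega$. Let $r,C_0$ be constants for which Proposition \ref{p:step} holds with this $\rho$ and each of the $n_*$ pairs $(\nu_q,\V_q)$. Given $K,\delta_0,\lambda_0$, set
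\begin{equation}\label{e:parameters}
\lambda_q=\lambda_0K^q,\qquad \delta_q=\delta_0K^{-2\beta q},\qquad \kappa=2C_0K^\beta.
\end{equation}
We call a map $u_q\in\Hol_{\lambda_q}$, with deficit $H_q=g_{\lambda_q}-Du_q^tDu_q$, \emph{$q$-admissible} if
\begin{align}
|D^2u_q|_{\lambda_q}&\le\kappa\delta_q^{1/2}\lambda_q,\label{i:hessian}\\
|L_j(H_q)-\delta_j|_{\lambda_q}&\le\frac{q+n_*-j}{2n_*}\,\delta_j\qquad\text{for }q\le j<q+n_*.\label{i:deficit}
\end{align}
In words, each coefficient may pick up a relative error $1/(2n_*)$ at every stage while it waits for its turn.

\begin{proposition}[Stage]\label{p:stage}
There are $K\ge4$ and $\delta_*\in(0,1]$, depending only on $\Omega,g,\beta$ and the choices fixed above, such that the following holds whenever $0<\delta_0\le\delta_*$ and $\lambda_0\ge1/\delta_0$. If $q\ge0$ and $u_q$ is $q$-admissible, then there is a $(q+1)$-admissible map $u_{q+1}$ with
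\begin{equation}\label{e:stageincrement}
|D^k(u_{q+1}-u_q)|_{\lambda_{q+1}}\le C_0\delta_q^{1/2}\lambda_{q+1}^{k-1}\qquad\text{for }k=0,1,2.
\end{equation}
\end{proposition}

\begin{proof}
The constants $C$ below are independent of $q,K,\delta_0,\lambda_0$. We choose first $K$ large and then $\delta_*$ small. To begin with, since $0<\beta<1$, we can arrange that $\kappa\le K$, $K^{-2\beta}\le1/4$ and $\kappa\delta_*^{1/2}\le r$.

\smallskip
\emph{Step 1. The new map.}
By \eqref{i:deficit} and \eqref{e:g1},
\begin{equation}\label{e:realdeficit}
\|g-Du_q^tDu_q\|_0\le C(\delta_q+\lambda_q^{-1})\le C\delta_0,
\end{equation}
so $u_q$ satisfies \eqref{a:immersion} if $\delta_*$ is small. By \eqref{i:deficit} with $j=q$, the function $L_q(H_q)-\delta_{q+n_*}$ takes values in the disc of radius $\frac34\delta_q$ about $\delta_q$. Its principal square root
\[
a=\sqrt{L_q(H_q)-\delta_{q+n_*}}
\]
therefore lies in $\Hol_{\lambda_q}$, and $|a|_{\lambda_q}\le2\delta_q^{1/2}$. Apply Proposition \ref{p:step} to $u_q$ and $a$, with $(\nu,\V,\delta,\mu)=(\nu_q,\V_q,\delta_q,\lambda_q)$, and let $u_{q+1}=v$. Then \eqref{e:stageincrement} holds. So does \eqref{i:hessian} at $q+1$, because
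\[
|D^2u_{q+1}|_{\lambda_{q+1}}\le\delta_q^{1/2}(\kappa\lambda_q+C_0\lambda_{q+1})
\le2C_0\delta_q^{1/2}\lambda_{q+1}=\kappa\delta_{q+1}^{1/2}\lambda_{q+1}.
\]

\smallskip
\emph{Step 2. The new deficit.}
By \eqref{e:step}, $H_{q+1}=H'-F-E'$, where
\[
H'=H_q-a^2\nu_q\otimes\nu_q,\qquad E'=E+g_{\lambda_q}-g_{\lambda_{q+1}}.
\]
We have $L_j(H')=L_j(H_q)$ for $q<j<q+n_*$, and $L_{q+n_*}(H')=\delta_{q+n_*}$ by the choice of $a$. Thus $H'$ satisfies the inequality in \eqref{i:deficit} for all $q<j\le q+n_*$. To obtain \eqref{i:deficit} at $q+1$, it remains to show that
\begin{equation}\label{e:goal}
|L_j(F)|_{\lambda_{q+1}}+|L_j(E')|_{\lambda_{q+1}}\le\frac{\delta_j}{2n_*}\qquad\text{for }q<j\le q+n_*.
\end{equation}
If $j>q+m$, then $L_j(F)=0$ by \eqref{e:vanish}. If $j\le q+m$, then $\delta_q\le K^{2m\beta}\delta_j$, and \eqref{e:errors} gives
\[
|L_j(F)|_{\lambda_{q+1}}\le C\delta_qK^{\beta-1}\le CK^{(2m+1)\beta-1}\delta_j.
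\]
For $E'$ we use \eqref{e:errors}, \eqref{e:g2} and $\lambda_q^{-2}\le\delta_0^2K^{-2q}\le\delta_0\delta_q$. Since $\delta_q\le K^{2n_*\beta}\delta_j$, they give
\[
|L_j(E')|_{\lambda_{q+1}}\le C\delta_q\big(K^{-2}+\delta_0^{1/2}\big)
\le C\big(K^{2(n_*\beta-1)}+K^{2n_*\beta}\delta_*^{1/2}\big)\delta_j.
\]
By \eqref{e:numbers}, $n_*\beta\le(2m+1)\beta<1$. Hence \eqref{e:goal} holds if $K$ is large and then $\delta_*$ is small.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Initial immersion}

We first need a holomorphic map with a nearly prescribed metric. No bound on its Hessian is required, because $\lambda_0$ will be chosen afterwards. The next lemma is a weak form of the classical Nash--Kuiper theorem. We derive it from Proposition \ref{p:step} by the standard device of adding a metric in many small portions.

\begin{lemma}\label{l:initial}
Let $\tilde u\in C^1(\bar\Omega,\R^{n+1})$ be an immersion, and let $\tilde g\in C^0(\bar\Omega,\Sym)$ satisfy $D\tilde u^tD\tilde u\le\tilde g$. For every $\eta>0$ there are $\mu\ge1$ and $v\in\Hol_\mu$ with
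\[
\|v-\tilde u\|_0\le2\eta,\qquad \|Dv^tDv-\tilde g\|_0\le3\eta.
\]
\end{lemma}

\begin{proof}
Choose $\tilde\rho\ge2$ with $2\tilde\rho^{-1}\Id\le D\tilde u^tD\tilde u\le\tilde g\le\frac{\tilde\rho}2\Id$. We may assume that $3\eta\le1/\tilde\rho$. Choose a real polynomial map $v_0$ with
\[
\|v_0-\tilde u\|_0\le\eta,\qquad \|Dv_0^tDv_0-D\tilde u^tD\tilde u\|_0\le\eta.
\]
The field $h=\tilde g-D\tilde u^tD\tilde u\ge0$ is uniformly approximated by finite sums $\sum_l\chi_lh(x_l)$, where $(\chi_l)$ is a fine continuous partition of unity on $\bar\Omega$ and $x_l\in\operatorname{supp}\chi_l$. Diagonalizing each $h(x_l)$ turns such a sum into a combination of constant matrices $\xi\otimes\xi$ with continuous nonnegative coefficients. We approximate the square roots of these coefficients by polynomials. This gives unit vectors $\xi_1,\dots,\xi_p$ and real polynomials $a_1,\dots,a_p$ with
\[
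\Big\|h-\sum_{i=1}^pa_i^2\,\xi_i\otimes\xi_i\Big\|_0\le\eta.
\]
Let $A\ge1$ bound all the $|a_i|$ on $\Omega_1$, and let $k$ be a large integer. Starting from $v_0$, apply Proposition \ref{p:step} successively $kp$ times, $k$ times for each $i$, with
\[
\nu=\xi_i,\quad \V=(\xi_i\odot\R^n)^\perp,\quad a=\frac{a_i}{\sqrt k},\quad
\delta=\frac{A^2}k,\quad K=k,\quad\kappa=1,\quad\rho=\tilde\rho.
\]
The conditions $K\ge4$ and $\kappa\delta^{1/2}\le r$ hold for large $k$. Before each application, the current map has bounded Hessian on some complex neighbourhood of $\bar\Omega$, so \eqref{a:bounds} holds for all large $\mu\ge1$. By \eqref{e:increment}, we can take $\mu$ so large that the map moves by at most $\eta/(kp)$.

By \eqref{e:errors}, each application makes a metric error of at most $Ck^{-3/2}$, with $C$ independent of $k$ and of the frequencies. Take $k$ so large that $Cpk^{-1/2}\le\eta$. The accumulated error then never exceeds $\eta$. Consequently every intermediate induced metric lies between $D\tilde u^tD\tilde u-2\eta\,\Id$ and $\tilde g+3\eta\,\Id$ on $\Omega$, which verifies \eqref{a:immersion} for the next application. The last map is the required $v$.
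\end{proof}

\subsection{Iteration}

Fix $\beta$ with $\alpha<\beta<1/(2m+1)$, and take $K,\delta_*$ from Proposition \ref{p:stage}. Choose $t\in(0,1)$ with $\|t\underline u-\underline u\|_0<\epsilon/3$. Then choose $\delta_0\le\delta_*$ so small that
\[
h_0:=\sum_{j=0}^{n_*-1}\delta_j\,\nu_j\otimes\nu_j\le(1-t^2)g\quad\text{on }\bar\Omega.
\]
The immersion $t\underline u$ is short for $g-h_0$. By Lemma \ref{l:initial}, there are $\mu\ge1$ and $u_0\in\Hol_\mu$ such that
\[
\|u_0-t\underline u\|_0<\frac\epsilon3,\qquad
\|L_j(g-Du_0^tDu_0)-\delta_j\|_0\le\frac{\delta_j}{4n_*}\quad\text{for }0\le j<n_*.
\]

It remains to choose $\lambda_0\ge\max\{2\mu,\,1/\delta_0,\,3C_0/\epsilon\}$. The fields $Du_0$ and $D^2u_0$ are bounded on $\Omega_{2\mu}$. Together with \eqref{e:g1}, this shows that
\[
\big|H_0(z)-(g-Du_0^tDu_0)(x)\big|\le C\lambda_0^{-1}\qquad\text{if }x\in\Omega,\ |z-x|<1/\lambda_0,
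\]
with $C$ independent of $\lambda_0$. Hence \eqref{i:hessian} and \eqref{i:deficit} hold at $q=0$ once $\lambda_0$ is large. Proposition \ref{p:stage} now yields $q$-admissible maps $u_q$ satisfying \eqref{e:stageincrement} for all $q\ge0$.

\subsection{Convergence}

Let $P_q=u_{q+1}-u_q$. By \eqref{e:stageincrement},
\begin{equation}\label{e:c0}
\sum_{q\ge0}\|P_q\|_0\le\frac{C_0}{\lambda_0}\le\frac\epsilon3,\qquad
\sum_{q\ge0}\|DP_q\|_0\le C_0\sum_{q\ge0}\delta_q^{1/2}<\infty.
\end{equation}
Let $x,x'\in\bar\Omega$. If $|x-x'|<1/\lambda_{q+1}$, the segment joining them lies in $\Omega_{\lambda_{q+1}}$, and we use \eqref{e:stageincrement} with $k=2$. Otherwise we use it with $k=1$. In both cases
\[
|DP_q(x)-DP_q(x')|\le2C_0\delta_q^{1/2}\lambda_{q+1}^\alpha|x-x'|^\alpha
=2C_0\delta_0^{1/2}\lambda_1^\alpha K^{(\alpha-\beta)q}|x-x'|^\alpha.
\]
Since $\alpha<\beta$, the maps $u_q$ converge in $C^{1,\alpha}(\bar\Omega,\R^{n+1})$ to some $u$. The first inequality in \eqref{e:realdeficit} gives $Du^tDu=g$, so $u$ is an isometric immersion. Finally, by \eqref{e:c0},
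\[
\|u-\underline u\|_0\le\|u-u_0\|_0+\|u_0-t\underline u\|_0+\|t\underline u-\underline u\|_0<\epsilon.
\]
This proves Theorem \ref{t:main}.\qed

\end{document}
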